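\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example*}{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bM}{\mathbb M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}

\title[Free and numerically trivial actions]{Free actions of finite groups and\\ numerically trivial automorphisms}
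\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finite group acts freely on a simply connected smooth projective variety of general type and trivially on its rational cohomology. In particular, there is no restriction on the finite groups that act by numerically trivial automorphisms on varieties of general type. It also follows that every finite group is the fundamental group of a smooth projective variety on which all nontrivial irreducible local systems are acyclic.
\end{abstract}

\maketitle

\section{Introduction}

An automorphism of a smooth complex projective variety $X$ is \emph{numerically trivial} if it acts as the identity on $H^*(X,\Q)$. These automorphisms form a group $\Aut_\Q(X)$, which measures how much of the symmetry of $X$ is lost on passing to Hodge structures.

For varieties of general type and small dimension, this group is very restricted. It is trivial for curves. For surfaces its order is bounded by Cai \cite{Cai} (see also \cite{CLZ}), and Catanese and Frapporti \cite{CF} recently found a surface with $|\Aut_\Q|=192$. Jiang, Liu and Zhao \cite{JLZ} obtained bounds for large classes of threefolds. Little is known in higher dimensions, where the first problem is to decide which groups can act in this way at all. We consider the following properties of a finite group $G$.
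\begin{enumerate}
\item[(1)] $G$ acts freely on a simply connected smooth projective variety.
\item[(2)] $G$ embeds in $\Aut_\Q(X)$ for a smooth projective variety $X$ of general type.
\item[(3)] $G$ acts freely and numerically trivially on a smooth projective variety.
\end{enumerate}

Serre \cite{Serre} proved that (1) always holds, using complete intersections. His construction does not control the action on the middle cohomology. Property (3) holds for abelian groups, which act by translations on abelian varieties. Some groups of order $64$, including non-abelian ones, act as in (3) on simply connected Calabi--Yau threefolds \cite{GP,BH}. In differential topology the analogue of (3) holds for all finite groups: they act freely on rational homology $3$-spheres \cite{CL}, and freely and homologically trivially on products of spheres \cite{Davis}. To our knowledge, it was not known whether (2) or (3) restricts $G$. We show that a single action has all three properties.

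\begin{theorem}\label{thm:main}
For every finite group $G$, there is a simply connected, smooth, complex projective variety $X$ of general type with a free action of $G$ that is trivial on $H^*(X,\Q)$.
\end{theorem}

We call a local system \emph{acyclic} if its cohomology vanishes in all degrees. Theorem~\ref{thm:main} refines Serre's construction as follows.

\begin{corollary}\label{cor:Serre}
Let $G$ and $X$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}[(i)]
\item The smooth projective variety $X/G$ has fundamental group $G$, and every nontrivial irreducible complex local system on it is acyclic.
\item Let $G$ act, not necessarily freely, on a smooth projective variety $X'$. Then $(X'\times X)/G$ is smooth and projective, its fundamental group is the orbifold fundamental group of $[X'/G]$, and its rational cohomology algebra is $H^*(X'/G,\Q)\otimes H^*(X,\Q)$.
\end{enumerate}
\end{corollary}

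\begin{remark}
If $G\neq 1$ acts freely and numerically trivially on $X$, then $\chi(X,\Omega^p_X)$ equals both $\chi(X/G,\Omega_{X/G}^p)$ and $|G|$ times this number. So $\chi(X,\Omega_X^p)=0$ for every $p$. In particular, $X$ cannot be a curve or a surface of general type.
\end{remark}

The proof starts from the action of $G$ on a flag variety, which is numerically trivial but has fixed points. We remove the fixed points by branched covers, chosen so that they add no cohomology. The following notion makes this possible.

\begin{definition}\label{def:root}
Let $N\geq 2$, and let $\pi\colon Z\to T$ be a morphism of smooth projective varieties. An \emph{$N$-th root} for $\pi$ is a line bundle $M$ on $Z$ with an isomorphism $M^{\otimes N}\cong\pi^*H$, where $H$ is a globally generated line bundle on $T$. For $t\in T$, the $N$-th roots of a nonzero vector in $H|_t$ form a $\mu_N$-torsor over the fiber $Z_t$. We write $\bM_t$ for the associated rank-one complex local system. Up to isomorphism, neither depends on the vector.

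A system $M_1,\dots,M_k$ of $N$-th roots is \emph{acyclic} if
\[
H^*\bigl(Z_t,\ \bM_{1,t}^{a_1}\otimes\cdots\otimes\bM_{k,t}^{a_k}\bigr)=0
\]
for every $t\in T$ and every nonzero $(a_1,\dots,a_k)\in(\Z/N)^k$.
\end{definition}

Theorem~\ref{thm:main} is the combination of the next two results.

\begin{theorem}\label{thm:cover}
Let $G\subset\GL_n(\C)$ be a finite group with $n\geq3$, let $B$ be the variety of complete flags in $\C^n$, and let $N\geq2$ be a multiple of $|G|$. Assume that $\dim T\leq 2$ and that $\pi\colon Z\to T$ has an acyclic system of $N$-th roots of size $k=n(\dim B+3)$. Let $G$ act trivially on $Z$.

Then there are a smooth projective variety $X$ with a free $G$-action and a finite equivariant morphism $X\to B\times Z$ that induces isomorphisms on rational cohomology and on fundamental groups. If $Z$ is of general type, then $X$ can be chosen of general type.
\end{theorem}

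\begin{theorem}\label{thm:roots}
For all $N\geq2$ and $k\geq1$, there is a morphism $Z\to T$ from a simply connected smooth projective variety of general type to a smooth projective surface that has an acyclic system of $N$-th roots of size $k$.
\end{theorem}

Property (3) alone needs only Theorem~\ref{thm:cover}.

\begin{example*}
Let $T$ be a point and let $Z=E^k$ for an elliptic curve $E$. The pullbacks of a line bundle of order $N$ from the $k$ factors form an acyclic system. Hence every finite group acts freely and numerically trivially on a variety with the rational cohomology of $B\times E^k$.
\end{example*}

Several ingredients have their origin in earlier work. Removing stabilizers by cyclic covers is the idea behind Abhyankar's lemma and Kawamata's covering trick \cite{Kawamata}. Branched covers that add no rational cohomology appear in the rational cohomology tori of Debarre, Jiang and Lahoz \cite{DJL}. Corr\^ea, Koll\'ar, Schreieder and Wang \cite[\S4]{CKSW} verify this property fiber by fiber for an elliptic surface with double fibers, and Proposition~\ref{prop:cover} extends that computation. The singular quotient in Section~\ref{sec:general} is modeled on the $(\Z/p)^2$-covers of products of $p+1$ elliptic curves in \cite[\S4]{DJL}, for $p=3$. These in turn generalize a threefold of Ein and Lazarsfeld \cite{EL}.

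We prove Theorem~\ref{thm:cover} in Section~\ref{sec:covers}. In Section~\ref{sec:simply} we find one acyclic root on a simply connected variety, namely a relative Hilbert scheme of points. In Section~\ref{sec:general} we pass from this variety to one of general type, and we deduce Theorems~\ref{thm:roots} and~\ref{thm:main}. All varieties are defined over $\C$.

\section{Branched covers without new cohomology}\label{sec:covers}

\subsection{Preliminaries}
We use the following known facts about fundamental groups.

\begin{lemma}\label{lem:pi1}
Let $U$ and $U'$ be smooth connected varieties.
\begin{enumerate}[(i)]
\item\label{it:Nori} Let $f\colon U\to U'$ be a morphism with connected general fiber $\Phi$. If every fiber contains a point at which $f$ is smooth, then $\pi_1(\Phi)\to\pi_1(U)\to\pi_1(U')\to1$ is exact.
\item\label{it:GM} Let $h\colon U\to\bP^r$ be a morphism whose nonempty fibers all have the same dimension and whose image has dimension at least $3$. Then the preimage of a general hyperplane is smooth and connected, and its inclusion in $U$ is an isomorphism on $\pi_1$.
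\item\label{it:cyclic} Assume that $U$ is projective and simply connected, with $\dim U\geq3$. Then a cyclic cover of $U$ that is totally ramified along a smooth ample divisor, and \'etale elsewhere, is simply connected.
\item\label{it:Armstrong} If $U$ is simply connected and a finite group acts on $U$ with a fixed point, then the quotient is simply connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Item \ref{it:Nori} is \cite[Lemma~1.5]{Nori}. Item \ref{it:GM} follows from Bertini's theorem and \cite[Part~II, Theorem~1.1]{GM}. Item \ref{it:Armstrong} follows from \cite{Armstrong}. In \ref{it:cyclic}, the reduced ramification divisor is ample and isomorphic to the branch divisor, so we can apply the Lefschetz theorem to both.
\end{proof}

\subsection{The covering construction}

\begin{proposition}\label{prop:cover}
Let $M_1,\dots,M_k$ be an acyclic system of $N$-th roots for $\pi\colon Z\to T$, with $M_j^{\otimes N}\cong\pi^*H_j$. Let $L_1,\dots,L_k$ be line bundles on a smooth projective variety $B$, and let
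\[
s_j\in H^0\bigl(B\times T,\ L_j^{\otimes N}\boxtimes H_j\bigr).
\]
Assume that the zero divisors $D_j\subset B\times Z$ of the pullbacks of the $s_j$ are smooth and meet transversally. In the total space of $\bigoplus_j L_j\boxtimes M_j$ over $B\times Z$, set
\begin{equation}\label{eq:X}
X\coloneqq\bigl\{(b,z,u_1,\dots,u_k)\ \big|\ u_j^N=s_j(b,\pi(z))\text{ for all }j\bigr\}.
\end{equation}
Then $X$ is smooth and projective, and the finite morphism $p\colon X\to B\times Z$ induces an isomorphism on rational cohomology.
\end{proposition}

\begin{proof}
The $s_j$ that vanish at a given point of $B\times Z$ are part of a local coordinate system there. Hence $X$ is smooth.

Let $q\colon B\times Z\to B\times T$ be induced by $\pi$. We show that $Rq_*\C\to Rq_*p_*\C$ is an isomorphism. By proper base change, its stalk at $(b,t)$ is the pullback map
\[
H^*(Z_t,\C)\longrightarrow H^*(X_{b,t},\C),\qquad X_{b,t}\coloneqq p^{-1}(\{b\}\times Z_t).
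\]
Let $J$ be the set of indices with $s_j(b,t)\neq0$. On $X_{b,t}$ we have $u_j=0$ for $j\notin J$. So, as a topological space, $X_{b,t}$ is the fiber product over $Z_t$ of the $\mu_N$-torsors defined by the $M_j$ with $j\in J$. Therefore
\[
H^*(X_{b,t},\C)=\bigoplus_{a\in(\Z/N)^J}H^*\Bigl(Z_t,\ \bigotimes_{j\in J}\bM_{j,t}^{a_j}\Bigr).
\]
The summand with $a=0$ is $H^*(Z_t,\C)$, and the others vanish by assumption.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cover}}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Let $Q_1,\dots,Q_n$ be the graded pieces of the tautological flag on $B$. They are $G$-linearized line bundles. An element of $G$ that fixes $b\in B$ and acts trivially on every $Q_i|_b$ is unipotent of finite order, so it is the identity.

Since $|G|$ divides $N$, stabilizers act trivially on the fibers of $Q_i^{\otimes N}$. Hence these bundles descend to $B/G$. Let $A$ be the pullback of a sufficiently ample line bundle on $B/G$, and put
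\[
L_j\coloneqq Q_i\otimes A\qquad\text{for }1\leq j\leq k,\ j\equiv i \pmod n.
\]
We choose $A$ so that each $L_j^{\otimes N}$ descends to a very ample line bundle on $B/G$, and so that $K_B+(N-1)\sum_jL_j$ is ample. The stabilizer of $b$ acts on $L_j|_b$ and on $Q_i|_b$ by the same character.

Choose general sections
\[
s_j\in H^0(B,L_j^{\otimes N})^G\otimes H^0(T,H_j).
\]
These linear systems have no base points on $B\times T$. We thus have the following.
\begin{enumerate}[(a)]
\item\label{it:a} The divisors $D_j\subset B\times Z$ are smooth and transversal, by Bertini's theorem.
\item\label{it:b} No $\dim B+3$ of the $s_j$ have a common zero, because $\dim(B\times T)\leq\dim B+2$.
\item\label{it:c} No $s_j$ vanishes identically on a slice $B\times\{t\}$. Indeed, $s_j$ is a general section of the globally generated bundle $H^0(B,L_j^{\otimes N})^G\otimes H_j$ on $T$, whose rank is at least $\dim B+1>\dim T$.
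\end{enumerate}
Define $X$ by \eqref{eq:X}. Since the $s_j$ are invariant, the linearizations of the $L_j$ give a $G$-action on $X$ for which $p$ is equivariant. By \ref{it:a} and Proposition~\ref{prop:cover}, $X$ is a smooth connected projective variety, and $p^*$ is an isomorphism on rational cohomology.

Suppose that $g\in G$ fixes $(b,z,u_1,\dots,u_k)\in X$. For each $i$ there are $\dim B+3$ indices $j\equiv i\pmod n$, and by \ref{it:b} one of them has $u_j\neq0$. Hence $g$ fixes $b$ and acts trivially on every $Q_i|_b$, so $g=1$. Thus the action is free.

Next consider $X\to Z$. By \ref{it:c}, every fiber contains a point at which $p$ is \'etale, and $X\to Z$ is smooth there. For general $z$, the restrictions of the $D_j$ to $B\times\{z\}$ are smooth, ample and transversal. So the fiber over $z$ is obtained from $B$ by a sequence of cyclic covers along smooth ample divisors. As $\dim B\geq3$, it is simply connected by Lemma~\ref{lem:pi1}\ref{it:cyclic}. Lemma~\ref{lem:pi1}\ref{it:Nori} now gives $\pi_1(X)\cong\pi_1(Z)=\pi_1(B\times Z)$.

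Finally, the Hurwitz formula gives
\[
K_X\sim_\Q p^*\Bigl(\bigl(K_B+(N-1)\textstyle\sum_jL_j\bigr)\boxtimes\bigl(K_Z+\frac{N-1}{N}\sum_j\pi^*H_j\bigr)\Bigr).
\]
The first factor is ample and the $H_j$ are nef. Hence $K_X$ is big if $K_Z$ is big.
\end{proof}

\section{An acyclic root on a simply connected variety}\label{sec:simply}

From now on we fix $N\geq2$. A simply connected variety has no nontrivial torsion line bundles, so the base $T$ must have positive dimension. The aim of this section is the following.

\begin{proposition}\label{prop:Y}
There is a simply connected smooth projective variety $Y$ with a morphism $Y\to\bP^1$ that has an acyclic $N$-th root $M_Y$, and whose fibers are irreducible of dimension $d\geq2$.
\end{proposition}

\subsection{A fibered surface}

\begin{lemma}\label{lem:S}
There are a simply connected smooth projective surface $S$, a morphism $f\colon S\to\bP^1$, and a line bundle $M_S$ with $M_S^{\otimes N}\cong f^*\cO(1)$, such that the following hold for every $t\in\bP^1$.
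\begin{enumerate}[(i)]
\item The fiber $S_t$ is an integral curve, which is smooth or has a single node.
\item The pullback of $\bM_{S,t}$ to the normalization of $S_t$ has order exactly $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\C^*)^2$ act on $(\bA^2\setminus0)\times(\bA^6\setminus0)$ by
\[
(\lambda,\nu)\cdot(t,x,y)=(\lambda^Nt,\ \nu x,\ \lambda\nu y),\qquad t\in\bA^2,\quad x,y\in\bA^3.
\]
The quotient $P$ is a projective toric sixfold: extracting $N$-th roots of the two coordinates of $t$ presents it as a finite quotient of a $\bP^5$-bundle over $\bP^1$. The fibers of $t\colon P\to\bP^1$ are copies of $\bP^5/\mu_N$, where $\zeta\in\mu_N$ acts by $(x:y)\mapsto(x:\zeta y)$.

Let $P^\circ\subset P$ be the open set where $x\neq0$ and $y\neq0$. Its complement has dimension $3$. It is the quotient of the simply connected variety $(\bA^2\setminus0)\times(\bA^3\setminus0)^2$ by a free action of $(\C^*)^2$. So $P^\circ$ is simply connected, and it is smooth over $\bP^1$. The character $\lambda$ defines a line bundle $M$ on $P^\circ$ whose $N$-th power is the pullback of $\cO(1)$. The associated $\mu_N$-torsor over a fiber $P_t^\circ$ is its preimage in $\bP^5$.

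Let $A$ be a very ample line bundle on $P$, and let $S$ be the intersection of four general members of $|A^{\otimes m}|$, where $m=N+1\geq3$. Then $S\subset P^\circ$, and $S$ is a smooth simply connected surface by Lemma~\ref{lem:pi1}\ref{it:GM}. Put $M_S\coloneqq M|_S$.

We find the singularities of the fibers by counting conditions. Sections of $A^{\otimes m}$ realize arbitrary $2$-jets at one point of $P^\circ$, and arbitrary $1$-jets at two points. For a given point of $P_t^\circ$ to be a singular point of $S_t$, the four sections must vanish there and their $4\times5$ Jacobian matrix along $P_t^\circ$ must drop rank. This is an irreducible condition of codimension $4+2=6$, whose general member gives a node. A worse singularity is therefore a condition of codimension at least $7>\dim P^\circ$. Two singular points in one fiber impose $12$ conditions, while such pairs of points vary in dimension $11$. So for general $S$, each fiber is smooth or has a single node.

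Let $\widetilde C\subset\bP^5$ be the preimage of $S_t$. It remains to show that $\widetilde C$ is irreducible, since then $S_t$ is irreducible and the torsor stays connected over its normalization. The curve $\widetilde C$ is \'etale of degree $N$ over $S_t$, so it is nodal with at most $N$ nodes. It is also a complete intersection of four hypersurfaces of degree at least $m$. Hence it is connected, and $\omega_{\widetilde C}=\cO(e)$ with $e\geq4m-6\geq N$.

Suppose that $\widetilde C=C'\cup C''$, where $C'$ and $C''$ are nonempty and have no common component. Then $C'\cap C''$ is a nonempty set of at most $N$ nodes. Since $e\geq N$, some section of $\omega_{\widetilde C}$ vanishes at all but exactly one of these points. Its residues on $C'$ then have nonzero sum, which contradicts the residue theorem.
\end{proof}

\subsection{The relative Hilbert scheme}

The root $M_S$ is not acyclic, since its local systems have cohomology in degree one. On a smooth curve of genus $g$, it is classical that this cohomology disappears on passing to $\Sym^d$ with $d>2g-2$. We use this fact in the family $f$.

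Let $g$ be the arithmetic genus of the fibers of $f$, and write the image of $H_2(S,\Z)\to H_2(\bP^1,\Z)$ as $N'\Z$ with $N'>0$. Choose $d\geq\max(2,2g-1)$ prime to $N'$, and set
\[
Y\coloneqq\Hilb^d(S/\bP^1).
\]
Let $M_Y$ be the norm of $M_S$ along the universal subscheme, which is finite and flat of degree $d$ over $Y$. Then $M_Y^{\otimes N}$ is the pullback of $\cO(d)$, so $M_Y$ is an $N$-th root.

We recall the structure of the fiber $Y_t=\Hilb^d(C)$, where $C=S_t$. Since $C$ is integral and Gorenstein and $d\geq2g-1$, the Abel map
\[
\Hilb^d(C)\longrightarrow\overline J,\qquad\xi\longmapsto I_\xi,
\]
to the compactified Jacobian is a $\bP^{d-g}$-bundle \cite[\S8]{AK}. The variety $\overline J$ is irreducible of dimension $g$. The invertible sheaves form an open stratum, isomorphic to the generalized Jacobian of $C$. If $C$ has a node, the remaining sheaves form a second stratum, isomorphic to the Jacobian of the normalization. In particular, $Y_t$ is irreducible of dimension $d$. Proposition~\ref{prop:Y} thus follows from the next three lemmas.

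\begin{lemma}
The scheme $Y$ is smooth.
\end{lemma}

\begin{proof}
Work over an affine chart of $\bP^1$ with coordinate $t$. The Hilbert scheme $\Hilb^d(S)$ is smooth \cite{Fogarty}. Inside $\Hilb^d(S)\times\bA^1$, the scheme $Y$ is locally the zero locus of the section $(\xi,t)\mapsto(f-t)|_\xi$ of the bundle with fibers $H^0(\cO_\xi)$. Write $I\subset\cO_S$ for the ideal of $\xi$. Up to signs, the derivative of this section at a zero is
\[
\Hom(I,\cO_\xi)\oplus\C\longrightarrow H^0(\cO_\xi),\qquad(\varphi,c)\longmapsto\varphi(f-t)-c.
\]
Local vector fields on $S$ define elements of $\Hom(I,\cO_\xi)$. So the image of the first summand contains the ideal generated by the partial derivatives of $f$. This is the unit ideal at smooth points of the fiber and the maximal ideal at a node. There is at most one node, so this ideal and the constants span $H^0(\cO_\xi)$. Hence the derivative is surjective.
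\end{proof}

\begin{lemma}
The root $M_Y$ is acyclic.
\end{lemma}

\begin{proof}
Fix $t$ and $0<a<N$. The local system $\bM_{Y,t}^a$ is trivial on the fibers of the Abel map, so it comes from a local system $\mathbb L$ on $\overline J$. By the Leray spectral sequence, it suffices to show that $\mathbb L$ has no compactly supported cohomology on each stratum. A stratum is a semi-abelian variety, hence homeomorphic to a product of circles and real lines. So it is enough to see that $\mathbb L$ is nontrivial on it.

Fix a subscheme $\xi_0\subset C$ of length $d-1$, and let $C^\circ$ be the smooth locus of $C$ with the support of $\xi_0$ removed. The map $C^\circ\to Y_t$, $x\mapsto\xi_0\sqcup\{x\}$, pulls $\bM_{Y,t}^a$ back to $\bM_{S,t}^a|_{C^\circ}$. This local system is nontrivial by Lemma~\ref{lem:S}. If $\xi_0$ consists of smooth points, then $C^\circ$ maps to the open stratum of $\overline J$. If $\xi_0$ consists of the reduced node and $d-2$ smooth points, then $C^\circ$ maps to the closed stratum.
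\end{proof}

\begin{lemma}
The variety $Y$ is simply connected.
\end{lemma}

\begin{proof}
We may assume that $S_\infty$ is smooth. Put $S^\circ=S\setminus S_\infty$ and $Y^\circ=Y\setminus Y_\infty$, and let $C\subset S^\circ$ be a smooth fiber. Since $S^\circ\to\bA^1$ is a Lefschetz fibration,
\[
H_1(S^\circ,\Z)=H_1(C,\Z)/\Lambda,
\]
where $\Lambda$ is spanned by the vanishing cycles. The exact sequence
\[
H_2(S,\Z)\longrightarrow H_0(S_\infty,\Z)\longrightarrow H_1(S^\circ,\Z)\longrightarrow H_1(S,\Z)=0
\]
shows that this group is cyclic of order $N'$, generated by a meridian $\gamma$ of $S_\infty$.

The morphism $Y\to\bP^1$ is smooth at subschemes that avoid the nodes. By Lemma~\ref{lem:pi1}\ref{it:Nori}, the group $\pi_1(\Sym^dC)=H_1(C,\Z)$ therefore surjects onto $\pi_1(Y^\circ)$. This surjection kills $\Lambda$. Indeed, take a small ball in $S$ around a node, and $d-1$ disjoint local sections of $f$ that avoid it. Adding these sections maps the ball into $Y^\circ$, and the vanishing cycle contracts in the ball.

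The cycle map $Y^\circ\to\Sym^dS^\circ$ now gives homomorphisms
\[
H_1(C,\Z)/\Lambda\twoheadrightarrow\pi_1(Y^\circ)\longrightarrow H_1(\Sym^dS^\circ,\Z)=H_1(S^\circ,\Z),
\]
whose composition is the identification above. So both are isomorphisms. A meridian of $Y_\infty$ moves each of $d$ points once around $S_\infty$, and hence maps to $d\gamma$. As $d$ is prime to $N'$, this meridian generates $\pi_1(Y^\circ)$. It is trivial in the quotient $\pi_1(Y)$, so $\pi_1(Y)=1$.
\end{proof}

\section{Acyclic roots on varieties of general type}\label{sec:general}

The variety $Y$ is uniruled. In this section we replace it by a variety of general type.

\begin{proposition}\label{prop:F}
There is a simply connected smooth projective variety $F$ of general type with a surjective morphism $F\to(\bP^1)^4$ that has an acyclic $N$-th root, and whose fibers all have the same dimension.
\end{proposition}

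The variety $F$ will be generically finite over $Y^4$, and the root will be the pullback of $M_Y^{\boxtimes4}$. For $t=(t_1,\dots,t_4)\in(\bP^1)^4$, put $\bM_t=\bM_{Y,t_1}\boxtimes\cdots\boxtimes\bM_{Y,t_4}$. We call a quasi-projective scheme $U$ over $Y^4$ \emph{null} if
\[
H_c^*(U_t,\bM_t^a)=0\qquad\text{for all }t\in(\bP^1)^4\text{ and }0<a<N.
\]
We use the following rules.
\begin{enumerate}[(N1)]
\item If $U'\subset U$ is closed and two of $U$, $U'$ and $U\setminus U'$ are null, then so is the third.
\item A projective bundle over a null scheme is null.
\item The quotient of a null scheme by a finite group acting over $Y^4$ is null.
\item For any $U'$ over $Y^3$, the product $Y\times U'$ is null, with $Y$ in any of the four positions.
\end{enumerate}
They follow from the long exact sequence of a closed subset, the projective bundle formula, passage to invariants, and the K\"unneth formula, respectively.

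\subsection{A singular quotient}

Choose a very ample line bundle $\Theta$ on $Y$ with $K_Y+2\Theta$ ample, and a smooth divisor $\Delta\in|3\Theta|$. It is irreducible and ample, so all fibers of $\Delta\to\bP^1$ have dimension $d-1$. Let $W\to Y$ be the cyclic triple cover branched along $\Delta$, and let $R\cong\Delta$ be its reduced ramification divisor. Then $K_W$ is ample, and $W$ is simply connected by Lemma~\ref{lem:pi1}\ref{it:cyclic}.

Identify the Galois group of $W^4\to Y^4$ with $(\Z/3)^4$, and let $\Gamma$ be the subgroup consisting of $0$ and the eight vectors $\pm\gamma_i$, where
\[
\gamma_1=(0,1,2,1),\quad\gamma_2=(2,0,1,1),\quad\gamma_3=(1,2,0,1),\quad\gamma_4=(1,1,1,0).
\]
This is the ternary tetracode. It equals its own orthogonal complement for the standard bilinear form, and each of its nonzero elements has exactly one zero coordinate.

\begin{lemma}\label{lem:quotient}
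The quotient $W^4/\Gamma$ is null, and its resolutions are of general type.
\end{lemma}

\begin{proof}
Decomposing into eigenspaces for the four factors $\Z/3$ gives
\[
H^*\bigl((W^4/\Gamma)_t,\bM_t^a\bigr)=\bigoplus_{\chi\in\Gamma^\perp}\ \bigotimes_{i=1}^4H^*\bigl(W_{t_i},\bM_{Y,t_i}^a\bigr)^{\chi_i}.
\]
Every $\chi\in\Gamma^\perp=\Gamma$ has a coordinate $\chi_i=0$. The corresponding factor is $H^*(Y_{t_i},\bM_{Y,t_i}^a)$, which vanishes by Proposition~\ref{prop:Y}.

At each of its fixed points, a nonzero element of $\Gamma$ has three eigenvalues that are primitive cube roots of unity. So it is not a reflection, and its age is at least $1$. By the Reid--Tai criterion \cite[\S4]{Reid}, $W^4/\Gamma$ has canonical singularities. Its canonical class pulls back to the ample class $K_{W^4}$.
\end{proof}

\subsection{A resolution that remains null}

A resolution can add twisted cohomology, for instance if it blows up a point. We choose one whose centers all keep a full factor $Y$.

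\begin{proof}[Proof of Proposition~\ref{prop:F}]
The fixed locus of $\gamma_i$ in $W^4$ is the product $\Phi_i$ that has $W$ in position $i$ and $R$ in the other three positions. Since $\Gamma$ surjects onto each factor $\Z/3$, we have $\Phi_i/\Gamma\cong Y\times\Delta^3$. This is null by (N4).

Let $\widehat W$ be the blow-up of $W^4$ along $\Phi_4$. Its exceptional divisor is $E=\Pi\times W$, where $\Pi$ is a $\bP^2$-bundle over $R^3$. The group $\Gamma$ acts linearly on the fibers of $\Pi\to R^3$, so it acts trivially on the cohomology of the fibers of $\Pi\to(\bP^1)^3$ with coefficients pulled back from $R^3$. It acts on $W$ through all of $\Z/3$. Hence the $\Gamma$-invariant part of $H^*(E_t,\bM_t^a)$ has the tensor factor $H^*(Y_{t_4},\bM^a_{Y,t_4})=0$. So $E/\Gamma$ is null, and by (N1) and Lemma~\ref{lem:quotient},
\begin{equation}\label{eq:null}
\widehat W/\Gamma\quad\text{is null.}
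\end{equation}

The element $\gamma_4$ acts by a scalar on the normal bundle of $\Phi_4$. Its fixed locus in $\widehat W$ is therefore the divisor $E$, and
\[
V\coloneqq\widehat W/\langle\gamma_4\rangle
\]
is smooth. The group $\overline\Gamma=\Gamma/\langle\gamma_4\rangle\cong\Z/3$ acts on $V$.

\medskip
\noindent\textbf{Claim.} The fixed locus of $\overline\Gamma$ in $V$ is a disjoint union of three subvarieties $\Sigma_i\cong Y\times\Delta^3$, $i=1,2,3$. For a suitable generator of $\overline\Gamma$, the weights on the normal bundle of $\Sigma_i$ are $(1,1,2)$.

\medskip
The fixed locus is the image of the union of the fixed loci of $\gamma_1$, $\gamma_2$ and $\gamma_3$ in $\widehat W$. Outside $E$, this union is $\Phi_1\cup\Phi_2\cup\Phi_3$. Each of these three elements has pairwise distinct first three coordinates and a nonzero fourth coordinate. So its fixed locus in $E$ consists of the three coordinate sections of $\Pi\times R\to R^4$. The strict transform of $\Phi_i$ meets $E$ exactly in the $i$-th of these sections. As $\Phi_i\cap\Phi_j=R^4\subset\Phi_4$ for $i\neq j$, the union in question is the disjoint union of the three strict transforms. The strict transform of $\Phi_i$ is isomorphic to $\Phi_i$, and its quotient by $\langle\gamma_4\rangle$ is $Y\times\Delta^3$. The weights can be read off at a general point, where they are the nonzero coordinates of $\gamma_i$. This proves the claim.

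\medskip
Write the normal bundle of $\Sigma_i$ as $\mathcal N_1\oplus\mathcal N_2$, where $\mathcal N_1$ has rank $2$ and weight $1$, and $\mathcal N_2$ has rank $1$ and weight $2$. Let $V_1\to V$ be the blow-up of the fixed locus. The fixed locus in $V_1$ over $\Sigma_i$ is $\bP(\mathcal N_1)\sqcup\bP(\mathcal N_2)$, with normal weights $(1,1)$ and $(2,2,2)$, respectively. Let $V_2\to V_1$ be the blow-up of this new fixed locus. The actions on the normal bundles are scalar, so the fixed locus in $V_2$ is a smooth divisor. Hence
\[
F\coloneqq V_2/\overline\Gamma
\]
is a smooth projective variety over $Y^4$. It is of general type by Lemma~\ref{lem:quotient}. It is simply connected, because blow-ups of smooth centers preserve $\pi_1$ and Lemma~\ref{lem:pi1}\ref{it:Armstrong} applies to both quotients by $\Z/3$.

Each $\Sigma_i$ is null by (N4). By (N2), so are the centers and exceptional divisors of the two blow-ups. By (N1), the preimage of $\Sigma_i$ in $V_2$ is null, and by (N3), so is its image in $F$. Outside these three images, $F$ is isomorphic to $(\widehat W/\Gamma)\setminus\bigcup_i\Sigma_i$. So \eqref{eq:null} and (N1) show that $F$ is null. Since $F$ is projective, this says that the pullback of $M_Y^{\boxtimes4}$ is an acyclic root for $F\to(\bP^1)^4$.

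Finally, the fibers of $W^4/\Gamma\to(\bP^1)^4$ have dimension $4d$. The morphism $F\to W^4/\Gamma$ is an isomorphism outside the image of $E$ and the preimages of the $\Sigma_i$. These sets are unions of finite quotients of locally closed subsets of iterated projective bundles of relative dimension $2$ over $W\times R^3$ or $Y\times\Delta^3$. Their fibers over $(\bP^1)^4$ have dimension at most $2+d+3(d-1)<4d$. Hence all fibers of $F\to(\bP^1)^4$ have dimension $4d$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
Let $F$ be as in Proposition~\ref{prop:F}, and consider the product morphism
\[
h\colon F^k\longrightarrow(\bP^1)^{4k}.
\]
By the K\"unneth formula, the roots pulled back from the $k$ factors form an acyclic system. Let $T\subset(\bP^1)^{4k}$ be the surface cut out by $4k-2$ general hyperplanes in the Segre embedding, and put $Z\coloneqq h^{-1}(T)$. Acyclicity is a condition on fibers, so the system remains acyclic for $Z\to T$.

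All fibers of $h$ have the same dimension. Applying Lemma~\ref{lem:pi1}\ref{it:GM} repeatedly, we see that $Z$ is smooth, connected and simply connected. Write $K_{F^k}$, up to $\Q$-linear equivalence, as the sum of an ample and an effective $\Q$-divisor. A general $Z$ does not lie in the support of the latter, so $K_{F^k}|_Z$ is big. By adjunction, $K_Z-K_{F^k}|_Z$ is nef. Hence $Z$ is of general type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Embed $G$ in $\GL_n(\C)$ with $n\geq3$, and choose $N$ and $k$ as in Theorem~\ref{thm:cover}. Apply that theorem to the morphism $Z\to T$ from Theorem~\ref{thm:roots}. We obtain a simply connected variety $X$ of general type with a free $G$-action and an equivariant isomorphism
\[
H^*(X,\Q)\cong H^*(B,\Q)\otimes H^*(Z,\Q).
\]
The group $G$ acts trivially on $Z$, and it acts on $B$ through the connected group $\GL_n(\C)$. So its action on the right-hand side is trivial.
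\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Serre}]
The cohomology of the local system on $X/G$ attached to a representation $\rho$ is $(H^*(X,\C)\otimes\rho)^G=H^*(X,\C)\otimes\rho^G$. This gives (i). In (ii), the diagonal action is free, and $(X'\times X)/G\to[X'/G]$ is a fiber bundle with simply connected fiber $X$. Its total space has rational cohomology
\[
\bigl(H^*(X',\Q)\otimes H^*(X,\Q)\bigr)^G=H^*(X',\Q)^G\otimes H^*(X,\Q).\qedhere
\]
\end{proof}

\begin{remark}
The group $\mu_N^k$ of the cover \eqref{eq:X} also acts numerically trivially, so in our examples $G$ is a proper subgroup of $\Aut_\Q(X)$. We do not know whether one can arrange equality. We also do not know whether Theorem~\ref{thm:main} holds with integral coefficients, or with $K_X$ ample.
\end{remark}

\end{document}
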